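\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\mttc}{\mathrm{MTTC}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

\title{One Exchange Argument for Multi-Type Housing Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{multi-type housing market}, agents who own one item of each of $p$
types trade these items without money. Sikdar, Adal{\i}, and Xia extended the
top-trading-cycles mechanism to such markets under lexicographic preferences.
Their main theorem says that the extension runs in polynomial time, selects
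from the strict core, and, for fixed importance orders over types, is non-bossy
and strongly group strategy-proof.

We give a short proof of this theorem. The three axioms are instances of a
single lemma, which is proved by moving one trading cycle forward in a
sequence. We also show that the restriction to fixed importance orders is
needed for non-bossiness.
\end{abstract}

\section{Introduction}

\emph{Why is trading along top cycles both stable and immune to manipulation,
even when a cycle mixes items of different types?} With a single type, Gale's
\emph{Top-Trading-Cycles (TTC)} algorithm finds the unique strict core
allocation \citep{SS74,RP77}. With several types \citep{Moulin95}, the strict
core may be empty \citep{KQW01}. \citet{SAX17} showed that lexicographic
preferences restore most of the classical guarantees, through a mechanism that
they called \emph{Multi-type TTC (MTTC)}. Agents may disagree about which types
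matter most, and their rankings within a type may depend on what they get of
more important types.

The existing proof treats blocking and misreporting separately. Yet a coalition
that leaves the market and a coalition that lies have something in common. Each
induces a sequence of trading cycles in which \emph{everyone else} keeps taking
her best available item. This is all that one needs to know about either
deviation.

\subsection{Our contributions}

We give a self-contained proof of the main theorem of \citet{SAX17}.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.} \emph{On lexicographic profiles, MTTC
computes a strict core allocation in polynomial time; in particular, it is
Pareto optimal and individually rational. If importance orders cannot be
misreported, it is also non-bossy and strongly group strategy-proof.}
\medskip

After checking that the algorithm terminates, we need only one fact
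(Lemma~\ref{lem:exchange}): \emph{if the agents outside a coalition trade
greedily and no member ends up worse off than under MTTC, then the outcome is
the MTTC allocation.} Each axiom follows in a few lines. We allow arbitrary
importance orders and CP-nets, different for different agents, and a misreport
may change the dependency graph as well as the preference tables.

One point of interpretation needs care. The original statement ends with the
proviso on importance orders, and in the body of that paper the proviso can be
read as applying to group strategy-proofness alone. On that reading the
non-bossiness claim is false, as Proposition~\ref{prop:bossy} shows with three
agents and two types. We therefore attach the proviso to both properties.

\subsection{Related Work and Discussions}

The closest work is the proof of \citet{SAX17}, which is the only earlier proof
of the whole theorem that we know. It obtains the core property from a case
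analysis of a first disagreement. For the incentive properties, it introduces a
family of algorithms that implement one cycle at a time, defines a partial
order on cycles, and identifies the runs of the family with the linear
extensions of that order. It then proves a monotonicity lemma, deduces
non-bossiness, and couples two more runs to get group strategy-proofness. We
keep two of its ideas: listing cycles one at a time and looking at a first
disagreement. We need no partial order, no preliminary theorem on the order of
cycles, no monotonicity lemma, and no auxiliary profiles, and we compare two
sequences of cycles only once. \citet{SAX19} later extended strict core
selection to a larger class of markets and preferences.

For one type, strategy-proofness of TTC is due to \citet{Roth82}. For group
strategy-proofness see \citet{Bird84}, \citet{Moulin95}, \citet{Papai00}, and
\citet{ST24}. The last of these argues that a coalition's first mover must
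lose, and the comparison of two items inside our lemma is in the same spirit.
P\'apai's reduction of group strategy-proofness to strategy-proofness and
non-bossiness cannot simply be quoted for several types, since it depends on
the domain and fails for separable preferences \citep{FKK24}.

Our tools are standard. Following a top cycle from agent to agent goes back at
least to \citet{RP77}. \citet{CF24} study the earliest cycle that a rule fails
to execute in multi-object markets, and \citet{Plaxton12} uses reordering of
trades to prove strategy-proofness under indifferences. Lengthening a common
prefix is the textbook exchange argument for greedy algorithms
\citep[Chapter~4]{KT06}. What we add is the formulation of
Lemma~\ref{lem:exchange}. It does not require coalition members to follow any
reported preferences, so a cycle can be moved without checking that some report
would produce it, and blocking is covered along with misreporting.

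\section{Preliminaries}

A market has a set $N=\{1,\dots,n\}$ of \emph{agents} and $p$ disjoint sets
$T_1,\dots,T_p$ of \emph{items}, called \emph{types}, where
$T_i=\{1_i,\dots,n_i\}$. Agent $j$ is the \emph{owner} of $j_1,\dots,j_p$; the
word always refers to this initial endowment. A \emph{bundle} consists of one
item of each type. An \emph{allocation} $A$ gives the agents pairwise disjoint
bundles $A(j)$. A \emph{profile} $P$ specifies a linear order $\succ_j$ on
bundles for each agent $j$, with weak version $\succeq_j$. A \emph{mechanism}
$f$ maps profiles to allocations.

\subsection{Axiomatic Properties}

A coalition $S\subseteq N$ \emph{weakly blocks} $A$ if the items owned by its
members can be divided into bundles $B(j)$, $j\in S$, such that
$B(j)\succeq_j A(j)$ for all $j\in S$, with at least one preference strict. The
\emph{strict core} consists of the allocations that no coalition weakly blocks.
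The cases $S=N$ and $|S|=1$ of this condition are \emph{Pareto optimality} and
\emph{individual rationality}.

Let $P$ be the true profile, and let $P'$ agree with $P$ outside a coalition
$S$. A mechanism $f$ is \emph{strongly group strategy-proof} if it never
happens that $f(P')(j)\succeq_j f(P)(j)$ for all $j\in S$, with at least one
preference strict. It is \emph{non-bossy} if $S=\{j\}$ and $f(P')(j)=f(P)(j)$
always imply $f(P')=f(P)$.

\subsection{CP-nets and Lexicographic Preferences}

An agent $j$ with \emph{lexicographic} preferences has a linear
\emph{importance order} $\rhd_j$ on the types. For each type $T_i$ and each
choice $\vec u$ of one item from every more important type, she also has a
linear order $\succ_{j,\vec u}$ on $T_i$. She compares two bundles at the most
important type on which they differ, using $\succ_{j,\vec u}$, where $\vec u$
lists their common items of more important types.

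The orders $\succ_{j,\vec u}$ are given by the tables of a \emph{CP-net}
\citep{BBDHP04}. The table for $T_i$ is indexed by the items of its
\emph{parent} types, all of which are more important than $T_i$. This
representation matters only for the running time. To say that \emph{importance
orders cannot be misreported} means that the profiles $P$ and $P'$ above are
lexicographic and give each agent the same importance order.

\section{The Multi-Type TTC Mechanism}

Algorithm~\ref{alg:mttc} is the mechanism of \citet{SAX17}. An item is
\emph{available} until it is given out. An agent is \emph{unfinished} until she
has received $p$ items, and her \emph{next type} is the most important type
that she has not yet received.

\begin{algorithm}[ht]
\caption{MTTC}\label{alg:mttc}
\begin{algorithmic}[1]
\While{some item is available}
\State\label{line:point} Each unfinished agent $j$, having received $\vec u$,
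points to the $\succ_{j,\vec u}$-best available item of her next type.
\State Each available item points to its owner.
\State Each agent on a cycle of this graph receives the item to which she
points.
\EndWhile
\end{algorithmic}
\end{algorithm}

We write a \emph{cycle} as a cyclic sequence $(k_1,o_1,\dots,k_m,o_m)$, where
$m\ge1$, the agents $k_r$ are distinct, and item $o_r$ is owned by $k_{r+1}$,
with $k_{m+1}=k_1$. The cycle gives $o_r$ to $k_r$.

\begin{example}\label{ex:run}
Three agents trade houses ($H$) and cars ($C$). All have importance order
$H\rhd C$, and their rankings within each type are unconditional:
\[
\begin{array}{c|c|c}
\text{Agent}&\text{Houses}&\text{Cars}\\\hline
1&2_H\succ 1_H\succ 3_H&3_C\succ 1_C\succ 2_C\\
2&1_H\succ 3_H\succ 2_H&2_C\succ 1_C\succ 3_C\\
3&1_H\succ 3_H\succ 2_H&1_C\succ 2_C\succ 3_C
\end{array}
\]
MTTC implements $(1,2_H,2,1_H)$ in round~1, both $(2,2_C)$ and $(3,3_H)$ in
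round~2, and $(1,3_C,3,1_C)$ in round~3. Agents $1,2,3$ receive $(2_H,3_C)$,
$(1_H,2_C)$, $(3_H,1_C)$, respectively.
\end{example}

\begin{theorem}[\citealp{SAX17}]\label{thm:main}
On lexicographic profiles, MTTC computes a strict core allocation in polynomial
time; in particular, it is Pareto optimal and individually rational. If
importance orders cannot be misreported, it is also non-bossy and strongly
group strategy-proof.
\end{theorem}

\begin{proof}
Fix a lexicographic profile $P$. Preferences and importance orders below are
those of $P$.

\begin{definition}
A \emph{schedule} is a sequence of cycles that gives out every item exactly
once and gives every agent one item of each type, in her order of importance.
Its \emph{outcome} is the resulting allocation. Agent $j$ is \emph{greedy} in a
schedule if each item she receives is $\succ_{j,\vec u}$-best among the items
of its type not given out by earlier cycles, where $\vec u$ lists the items she
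received earlier.
\end{definition}

\step{Step 1: MTTC produces a schedule in polynomial time.}

\begin{lemma}\label{lem:run}
In any market, run Algorithm~\ref{alg:mttc}, but in line~\ref{line:point} let
each unfinished agent point to an arbitrary available item of her next type.
The run ends within $np$ rounds, and its cycles, listed round by round, form a
schedule. Every agent who always follows line~\ref{line:point} as written is
greedy in this schedule.
\end{lemma}

\begin{proof}
An unfinished agent has something to point to, because the others have taken at
most $n-1$ items of her next type. The owner of an available item is
unfinished, because every agent receives exactly as many items as she gives up.
So in the graph on unfinished agents and available items, every vertex has
outdegree one. Hence a cycle exists, and distinct cycles are disjoint. Each
round gives out an item, and once all $np$ items are gone, each agent has $p$
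of them. Finally, an item that is best at the start of a round stays best when
the items of other cycles of that round are removed.
\end{proof}

Each round takes at most $n$ table lookups, at most $n$ scans of a ranking, and
one search for cycles, so MTTC runs in polynomial time. Let $A=\mttc(P)$, and
let $\sigma$ be the schedule of this run. Every agent is greedy in $\sigma$.

\step{Step 2: The exchange argument.}

\begin{lemma}\label{lem:exchange}
Let $S\subseteq N$, and let $B$ be the outcome of a schedule in which every
agent outside $S$ is greedy. If $B(j)\succeq_j A(j)$ for all $j\in S$, then
$B=A$.
\end{lemma}

\begin{proof}
Among the schedules with outcome $B$ in which every agent outside $S$ is
greedy, choose $\tau$ so that its common prefix $\pi$ with $\sigma$ is as long
as possible. If $\pi$ gives out all items, then $B=A$. Otherwise, let $X$ be
the cycle that follows $\pi$ in $\sigma$. Its agents are unfinished after
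$\pi$, so there is a first cycle $Y$ after $\pi$ in $\tau$ that shares an agent
with $X$. Write
\[
\sigma=(\pi,\,X,\,\dots),\qquad \tau=(\pi,\,\rho,\,Y,\,\omega),
\]
where $\rho$ and $\omega$ are possibly empty sequences of cycles. No agent of
$X$ occurs in $\rho$. No item of $X$ does either, since a cycle that contains
an item contains its owner.

We claim that $Y=X$. Let $j$ be an agent on both cycles, who receives $a$ in
$X$ and $b$ in $Y$. Before either cycle she has received exactly the items
$\vec u$ that $\pi$ gives her, so $a$ and $b$ have the same type. Suppose
$a\ne b$. Since $b$ is available after $\pi$ and $j$ is greedy in $\sigma$, we
have $a\succ_{j,\vec u}b$.
\begin{itemize}
\item If $j\in S$, then $A(j)\succ_j B(j)$, because these bundles begin with
$(\vec u,a)$ and $(\vec u,b)$ in her importance order.
\item If $j\notin S$, then $j$ is not greedy in $\tau$, because $a$ is still
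available after $(\pi,\rho)$.
\end{itemize}
Both cases contradict our assumptions. Thus $a=b$, and the owner of this item
is the next agent on both cycles. Repeating the argument around $X$ gives
$Y=X$.

Now move this cycle forward to get $\tau'=(\pi,X,\rho,\omega)$. As $X$ and
$\rho$ share no agent, everyone receives the same items in the same order as in
$\tau$. So $\tau'$ is a schedule with outcome $B$. The agents outside $S$ are
still greedy: the choices in $(\pi,X)$ are those of $\sigma$, each item chosen
in $\rho$ now competes with a subset of its former rivals, and nothing changes
in $\omega$. But $\tau'$ shares the longer prefix $(\pi,X)$ with $\sigma$,
contradicting the choice of $\tau$.
\end{proof}

\step{Step 3: MTTC is strongly group strategy-proof and non-bossy.}
Let $P'$ have the same importance orders as $P$ and agree with $P$ outside $S$,
and let $B=\mttc(P')$. By Lemma~\ref{lem:run}, $B$ is the outcome of a schedule
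in which every agent outside $S$ is greedy. If $B(j)\succeq_j A(j)$ for all
$j\in S$, then Lemma~\ref{lem:exchange} gives $B=A$. So no member of $S$
strictly gains, which is strong group strategy-proofness. The case $S=\{j\}$
with $B(j)=A(j)$ is non-bossiness.

\step{Step 4: MTTC selects from the strict core.}
Suppose that $S$ divides its own items into bundles $B(j)\succeq_j A(j)$,
$j\in S$. In the market formed by $S$ and its items, let each $j$ always point
to the item of her next type in $B(j)$. This item is available, since nobody
else ever points to it. By Lemma~\ref{lem:run}, we get a schedule for this
market that gives $B(j)$ to each $j\in S$. If $S\ne N$, append the schedule of
MTTC on the market formed by the other agents and their items. The result is a
schedule for the whole market. The agents outside $S$ are greedy in it, because
the items of $S$ are gone before they start to trade. By
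Lemma~\ref{lem:exchange}, $B(j)=A(j)$ for all $j\in S$, so $S$ does not weakly
block $A$.
\end{proof}

\citet{SAX17} showed that an agent can gain by misreporting her importance
order. Such a report can also change the bundles of others while leaving her
own intact.

\begin{proposition}\label{prop:bossy}
If importance orders can be misreported, then MTTC violates non-bossiness, even
with three agents, two types, and unconditional rankings within each type.
\end{proposition}

\begin{proof}
In Example~\ref{ex:run}, let agent~1 report $C\rhd H$ and change nothing else.
MTTC now implements $(1,3_C,3,1_H)$ in round~1, $(1,2_H,2,3_H,3,1_C)$ in
round~2, and $(2,2_C)$ in round~3. Agent~1 still receives $(2_H,3_C)$, but
agent~2 receives $(3_H,2_C)$ instead of $(1_H,2_C)$.
\end{proof}

\section{Summary and Future Work}

Strict core selection, non-bossiness, and strong group strategy-proofness of
MTTC have a common cause. When everyone acquires types in her order of
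importance and outsiders are greedy, a coalition cannot change the outcome
without hurting one of its members. Proposition~\ref{prop:bossy} raises a
question that we have not settled: is some strict-core-selecting mechanism
non-bossy on the whole lexicographic domain, where importance orders are part
of the report?

\end{document}
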